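\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{condition}[thm]{Condition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the two-term Szeg\H{o} theorem\\
for generalised anti-Wick operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

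\begin{abstract}
We give a short proof of Oldfield's two-term trace formula for functions of a
Weyl operator whose symbol is a dilated discontinuous function smoothed at unit
scale. The normalised trace is differentiated with respect to the inverse of the
dilation parameter. The derivative is an integral against the gradient of the
discontinuous function, so the surface integral appears at once, and its
integrand only has to be computed for constants and half-spaces. The proof uses
neither a composition formula nor coordinates near the boundary. It gives the
original remainder, for the same test functions, with one derivative fewer
assumed of the amplitude.
\end{abstract}

\section{Introduction}

Fix a Schwartz function $W$ on the phase space $\R^{2d}$ with integral $1$. The
operators studied here act on $L^2(\R^d)$ and are given, in the Weyl
quantisation, by
\[
T_r[p]:=\op[W*p_r],\qquad p_r(z):=p(z/r).
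\]
When $W$ is the Wigner transform of two windows they are the generalised
anti-Wick, or time--frequency localisation, operators (\S\ref{sub:special}).
For a symbol $p=a\chi_\Omega$ with a jump across $\partial\Omega$,
\citet{O} proved that $\tr f(T_r[p])$ is the sum of a volume term of order
$r^{2d}$, an explicit surface term of order $r^{2d-1}$, and a remainder
$O(r^{2d-2})$. The purpose of this article is to prove that theorem, stated in
\S\ref{sub:szego}, more simply.

The obstacle is that $W*p_r$ varies on the scale $1$ near the boundary, where
the semiclassical calculus has no small parameter. Oldfield overcomes it with a
trace norm estimate for the remainder in the Moyal product, together with a
cancellation between nearby normals in a Poisson bracket. This lets him replace
$f(\op[q])$ by $\op[f(q)]$. He then expands $\int f(q)$ by a chain of
approximations in tubular coordinates, using the signed distance function and
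the shape operator.

None of these steps is needed below. We put $s=1/r$ and differentiate
$s^{2d}\tr f(T_{1/s}[p])$ in $s$. After one translation of the integration
variable, the derivative takes the form
\[
\frac1{(2\pi)^d}\int V\bigl(p(y+s\,\cdot)\bigr)\cdot Dp(\mathrm dy),
\]
where $Dp$ is the gradient of $p$, a finite measure, and $V$ is a Lipschitz
functional that does not depend on $s$. The second Szeg\H{o} coefficient is the
limit of this integral as $s\to0$, so a leading order approximation of the
integrand is enough. That approximation replaces $p(y+s\,\cdot)$ by a constant
or by a multiple of the indicator function of a half-space, and for those
symbols the functional calculus is exact. The argument is laid out in
\S\ref{sub:overview}. The little geometry it requires is proved in
\S\ref{sec:appendix}. It concerns traces only, and does not reproduce
Oldfield's intermediate approximation in trace norm.

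\paragraph{Related Szeg\H{o}-type theorems.}
Surface terms for truncated convolution operators go back to \citet{Kac} and
\citet{Wid}, as does the idea of replacing a domain locally by a half-space;
\citet{Roc} found the next term. Differentiation with respect to the size of the
domain is also a classical device, familiar from the Kac--Akhiezer formula on an
interval \citep{Akh}. For localisation operators the volume term is due to
\citet{FN}. Two-term formulae for indicator symbols were obtained by \citet{CE}
on compact K\"ahler manifolds, by \citet{Apr} on symplectic manifolds of bounded
geometry, and by \citet{LSS} for Landau levels. These three works treat
polynomial $f$ first and reach other functions by approximation, which leaves an
error that is only $o(\cdot)$ of the surface term. The only earlier proof of the
full Theorem~\ref{thm:main} that we know is Oldfield's.

Several of our tools are borrowed. Expressing a trace through coherent states
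follows \citet{Ber}, and viewing $\op[W*p]$ as an average of translates of one
operator follows \citet{Wer}. Deducing phase space locality from smoothness
under translations is the idea behind the theorems of \citet{Bea} and
\citet{Cor}. What we add is the dilation identity of Lemma~\ref{lem:dilation}
and its use.

\paragraph{Related eigenvalue counting function results.}
\citet{Dau} analysed the eigenvalues for a disc and a Gaussian window. For
general domains, \citet{DFN} determined the order of the number of eigenvalues
away from $0$ and $1$, and \citet{O} deduced its asymptotics from his trace
formula. \citet{CG} use that result to describe the profile of the eigenvalues
in the plunge region.

\paragraph{Notation.}
We write $m:=2d$ and $\jb w:=(1+|w|^2)^{1/2}$. The inner product
$(\cdot,\cdot)$ of $L^2(\R^d)$ is linear in its first argument, and the dot
product on $\C^m$ is bilinear. Surface measure is $\sigma$, and $n(u)$ is the
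\emph{inward} unit normal at $u\in\partial\Omega$. For a unit vector $n$ we set
$H_n:=\{w:n\cdot w\ge0\}$. Constants implied by $\lesssim$ and $O(\cdot)$ may
depend on $d,W,a,\Omega,f$, and on an exponent $k$ if one is present, but on
nothing else.

\section{Statement of results}

\subsection{Weyl quantisation preliminaries}\label{sub:prelim}

Our convention is
\[
\op[q]\psi(x):=\frac1{(2\pi)^d}\iint \e^{\ii(x-y)\cdot\xi}\,
q\Bigl(\frac{x+y}2,\xi\Bigr)\psi(y)\dd y\dd\xi .
\]
For $z=(z_1,z_2)\in\R^m$ let
$U(z)\psi(x):=\e^{\ii z_2\cdot(x-z_1/2)}\psi(x-z_1)$. This is unitary, with
inverse $U(-z)$. The translate of an operator $B$ is $B_z:=U(z)BU(-z)$. We use
four textbook facts \citep[Chapters 1, 2 and 4]{Fol}, in which $q$ and $\phi$
are smooth and bounded together with all their derivatives.
\begin{itemize}
\item[(W1)] We have $\op[q]^*=\op[\bar q]$, $\op[q]_z=\op[q(\cdot-z)]$ and
$U(z)_w=\e^{\ii[w,z]}U(z)$, where $[w,z]:=w_2\cdot z_1-w_1\cdot z_2$.
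\item[(W2)] The norm of $\op[q]$ is bounded by a constant times the sum of
finitely many $\norm{\partial^\alpha q}_\infty$ (the Calder\'on--Vaillancourt
theorem). If $q$ is a Schwartz function, then $\op[q]$ has a Schwartz kernel
and is trace class.
\item[(W3)] Let $g(x):=\pi^{-d/4}\e^{-|x|^2/2}$ and
$G(w):=\pi^{-d}\e^{-|w|^2}$. Then $(\op[q]g,g)=\int qG$, and
$\tr B=(2\pi)^{-d}\int(B_{-z}g,g)\dd z$ for every trace class $B$.
\item[(W4)] For each unit vector $n\in\R^m$ there is a unitary operator that,
for all $\phi$, conjugates $\op[w\mapsto\phi(n\cdot w)]$ to multiplication by
$\phi(x_1)$. (It is the metaplectic operator of a symplectic rotation taking
$n$ to the first coordinate vector.)
\end{itemize}

For $p\in L^\infty(\R^m)$ put $T[p]:=\op[W*p]$, so that $T_r[p]=T[p_r]$, and put
$S:=\op[W]$. Then $\norm{T[p]}\le C_W\norm p_\infty$ and
$T[p]_z=T[p(\cdot-z)]$, and $T[c]=cI$ for a constant $c$. Moreover
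\begin{equation}\label{eq:average}
T[p]\psi=\int p(w)\,S_w\psi\dd w
\end{equation}
whenever the integral converges absolutely in $L^2$. For compactly supported
$p$ this is linearity of $\op$, and in general $T[p\chi_{\{|w|<j\}}]\to T[p]$
weakly as $j\to\infty$. In particular $T[p]$ is trace class if $p$ is also
integrable.

\subsection{Szeg\H{o} theorem}\label{sub:szego}

\begin{condition}\label{con:symbol}
We assume the following.
\begin{itemize}
\item $W\in\mathcal S(\R^m)$ and $\int W=1$.
\item The set $\Omega\subseteq\R^m$, which may be unbounded, has a $C^1$
boundary with a tubular neighbourhood. That is, for some $t>0$ the segments
$\{u+\lambda n(u):|\lambda|<t\}$, $u\in\partial\Omega$, are pairwise disjoint.
\item $a\in C^1(\R^m)$, and both $a$ and $\nabla a$ belong to
$L^1\cap L^\infty$.
\end{itemize}
\end{condition}

\begin{condition}\label{con:f}
We assume that $f(0)=0$ and that either
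\begin{enumerate}
\item[(1)] $f$ is entire, or
\item[(2)] $f\in C^\infty(\R)$, and $a$ and $W$ are real-valued.
\end{enumerate}
\end{condition}

The surface term involves the function
\[
Q_n(\lambda):=\int_{\{w:\,n\cdot w\le\lambda\}}W(w)\dd w ,
\]
which tends rapidly to $0$ at $-\infty$ and to $1$ at $+\infty$, uniformly in
the unit vector $n$.

\begin{thm}[\citealp{O}]\label{thm:main}
Under Conditions~\ref{con:symbol} and~\ref{con:f}, as $r\to\infty$,
\[
\tr f(T_r[a\chi_\Omega])=r^{2d}A_0+r^{2d-1}A_1+O(r^{2d-2}),
\]
where
\begin{align*}
A_0&:=\frac1{(2\pi)^d}\int_\Omega f(a(z))\dd z,\\
A_1&:=\frac1{(2\pi)^d}\int_{\partial\Omega}\int_\R
\Bigl(f\bigl(Q_{n(u)}(\lambda)a(u)\bigr)-Q_{n(u)}(\lambda)f(a(u))\Bigr)
\dd\lambda\dd\sigma(u).
\end{align*}
\end{thm}

Oldfield assumes in addition that $\partial\Omega$ and $a$ are $C^2$, with the
second derivatives of $a$ in $L^1\cap L^\infty$.

All the terms are well defined. Since $f(t)=tf_1(t)$ with $f_1$ entire or
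smooth, the operator is trace class and $A_0$ is finite. The integrand of $A_1$
is $O\bigl(|a(u)|\,|Q_{n(u)}(\lambda)-\chi_{[0,\infty)}(\lambda)|\bigr)$, and
$a$ is integrable over $\partial\Omega$ by Lemma~\ref{lem:gauss}.

\subsection{Generalised anti-Wick operators}\label{sub:special}

Let $\varphi_1,\varphi_2\in\mathcal S(\R^d)$ satisfy $(\varphi_2,\varphi_1)=1$.
The operator $S:=(2\pi)^{-d}(\,\cdot\,,\varphi_1)\varphi_2$ has a Schwartz Weyl
symbol $W$ of integral $1$, which is real if $\varphi_1=\varphi_2$. For this
$W$, formula \eqref{eq:average} is the usual definition of the generalised
anti-Wick operator with windows $\varphi_1,\varphi_2$. Theorem~\ref{thm:main}
therefore applies to these operators.

\section{Proof}

\subsection{Overview}\label{sub:overview}

Let $\B$ be the set of measurable functions $p$ on $\R^m$ with
$|p|\le\norm a_\infty$, required to be real-valued under
Condition~\ref{con:f}(2). Define
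\[
\Phi(p):=\bigl(f(T[p])g,g\bigr),\qquad
p_{y,s}(w):=p(y+sw),\qquad
\norm h_*:=\int\frac{|h(w)|}{\jb w^{m+2}}\dd w .
\]
For a constant $c\in\B$ we have $\Phi(c)=f(c)$. Since
$T[p_r]_{-ry}=T[p_{y,1/r}]$, fact (W3) gives
\begin{equation}\label{eq:trace}
\tr f(T_r[p])=\frac{r^m}{(2\pi)^d}\int\Phi(p_{y,1/r})\dd y
\qquad(p\in\B\cap L^1).
\end{equation}

The first lemma says that $\Phi$ is differentiable, and that its derivative $K$
is concentrated near the origin. It contains all the operator estimates in the
proof.

\begin{lem}\label{lem:local}
There is a function $K(p,w)$ on $\B\times\R^m$, continuous in $w$, such that
for all $p,q\in\B$ and all integers $k\ge0$,
\begin{gather}
\Phi(q)-\Phi(p)=\int K(p,w)\,(q-p)(w)\dd w+O\bigl(\norm{q-p}_*^2\bigr),
\label{eq:taylor}\\
|K(p,w)|\lesssim\jb w^{-k},\qquad
|K(q,w)-K(p,w)|\lesssim\jb w^{-k}\norm{q-p}_* .\label{eq:K}
\end{gather}
For a constant $c\in\B$ we have $K(c,w)=f'(c)\int W(v-w)G(v)\dd v$.
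\end{lem}

Define the $\C^m$-valued functional
\[
V(p):=\int w\,K\bigl(p(\cdot-w),w\bigr)\dd w .
\]
As $\norm{h(\cdot-w)}_*\lesssim\jb w^{m+2}\norm h_*$, the lemma with $k=2m+4$
shows that on $\B$
\begin{equation}\label{eq:lip}
|V(p)|\lesssim1,\qquad
|V(q)-V(p)|+|\Phi(q)-\Phi(p)|\lesssim\norm{q-p}_* .
\end{equation}
The second lemma is an exact formula for the integral in \eqref{eq:trace}.

\begin{lem}\label{lem:dilation}
Let $p\in\B\cap L^1$, and suppose that its distributional gradient $Dp$ is a
finite measure. Then for every $\eps>0$,
\begin{equation}\label{eq:dilation}
\int\Phi(p_{y,\eps})\dd y-\int f(p(y))\dd y
=\int_0^\eps\!\int V(p_{y,s})\cdot Dp(\mathrm dy)\dd s .
\end{equation}
\end{lem}

The lemmas are proved in \S\ref{sub:local} and \S\ref{sub:dilation}. In
\S\ref{sub:asymptotics} we show that for $p=a\chi_\Omega$ the inner integral on
the right of \eqref{eq:dilation} equals $(2\pi)^dA_1+O(s)$, which gives the
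theorem.

\subsection{Step 1: Locality}\label{sub:local}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
\emph{Reduction to resolvents.} Write $R(p):=(\zeta-T[p])^{-1}$. There are a
complex measure $\nu$ on $\C$ and a function $\kappa(\zeta)\ge1$ such that, for
all $p\in\B$ and all $k$,
\begin{equation}\label{eq:calculus}
f(T[p])=\int R(p)\dd\nu(\zeta),\qquad
\norm{R(p)}\le\kappa\quad\nu\text{-a.e.},\qquad
\int\kappa^k\dd|\nu|<\infty .
\end{equation}
Indeed, put $L:=C_W\norm a_\infty+1$. If $f$ is entire, use Cauchy's formula on
$|\zeta|=L$, with $\kappa=1$. Otherwise $T[p]$ is self-adjoint, and we may cut
$f$ off smoothly outside $[-L,L]$. The Helffer--Sj\"ostrand formula
\citep[Theorem 8.1]{DS} then gives \eqref{eq:calculus} with
$\kappa=1+|\operatorname{Im}\zeta|^{-1}$ and with $\nu$ of density
$-\pi^{-1}\bar\partial\tilde f$. Here $\tilde f\in C_c^\infty(\C)$ is an
extension of $f$ satisfying
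$\bar\partial\tilde f=O(|\operatorname{Im}\zeta|^k)$ for every $k$. So any
power of $\kappa$ is harmless in what follows.

\emph{Decay.} Fix $p\in\B$ and write $R=R(p)$. By (W1), for all $z$ and $w$,
\[
\e^{\ii[w,z]}S_wRg=\bigl(SU(z)\bigr)_w\;R_{-z}\;U(-z)g .
\]
Each of the three factors on the right is a smooth function of $z$ in norm. For
the first this holds because $S$ has a Schwartz kernel, and the norms of its
derivatives do not depend on $w$. For the third it holds because $g$ is a
Schwartz function. The second is the inverse of $\zeta-\op[(W*p)(\cdot+z)]$,
whose $z$-derivatives are bounded uniformly in $p$ by (W2). The rule
$\partial(B^{-1})=-B^{-1}(\partial B)B^{-1}$ thus bounds the derivatives of
$R_{-z}$ of order at most $k$ by $O(\kappa^{k+1})$.

Apply $\partial_z^\alpha$ at $z=0$, for all $|\alpha|\le k$. On the left this
multiplies $S_wRg$ by each monomial in $w$ of degree at most $k$, up to a factor
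of modulus one. The same argument applies with $W,p,\zeta$ replaced by their
conjugates. Hence
\begin{equation}\label{eq:decay}
\norm{S_wRg}+\norm{S_w^*R^*g}\lesssim\kappa^{k+1}\jb w^{-k}.
\end{equation}
Now let $q\in\B$, $R':=R(q)$ and $E:=T[q-p]$. By \eqref{eq:average}, its
analogue for $E^*$, and \eqref{eq:decay} with $k=m+2$,
\begin{equation}\label{eq:decay2}
\norm{ERg}+\norm{E^*R^*g}\lesssim\kappa^{m+3}\norm{q-p}_* .
\end{equation}

\emph{Conclusion.} Set
\[
K(p,w):=\int(RS_wRg,g)\dd\nu(\zeta).
\]
This is continuous in $w$ because $S_w$ is, and \eqref{eq:decay} gives the first
bound in \eqref{eq:K}. The resolvent identity $R'-R=RER'=R'ER$ yields
\begin{align*}
\bigl((R'-R)g,g\bigr)&=(RERg,g)+(R'ERg,\,E^*R^*g),\\
\bigl((R'S_wR'-RS_wR)g,g\bigr)&=(R'S_wR'g,\,E^*R^*g)+(R'ERg,\,S_w^*R^*g).
\end{align*}
Integrate both lines against $\nu$. By \eqref{eq:average} the term $(RERg,g)$
produces $\int K(p,w)(q-p)(w)\dd w$. Estimate the other three terms by the
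Cauchy--Schwarz inequality, $\norm{R'}\le\kappa$, \eqref{eq:decay} and
\eqref{eq:decay2}. The first line then gives \eqref{eq:taylor}, and the second
gives the rest of \eqref{eq:K}.

Finally, $R(c)=(\zeta-c)^{-1}I$ and $\int(\zeta-c)^{-2}\dd\nu=-\frac{\mathrm d}{\mathrm dc}\bigl(-\int(\zeta-c)^{-1}\dd\nu\bigr)=f'(c)$.
Thus $K(c,w)=f'(c)(S_wg,g)$, and (W1) and (W3) give the stated formula.
\end{proof}

\subsection{Step 2: Dilation}\label{sub:dilation}

\begin{proof}[Proof of Lemma~\ref{lem:dilation}]
Suppose first that $p$ is $C^1$ with bounded gradient. Since
$\int|w|\jb w^{-m-2}\dd w<\infty$, the path $s\mapsto p_{y,s}$ is Lipschitz and
differentiable for the norm $\norm\cdot_*$, with derivative
$w\mapsto w\cdot\nabla p(y+sw)$. It starts at the constant $p(y)$. By
\eqref{eq:taylor},
\[
\Phi(p_{y,\eps})-f(p(y))
=\int_0^\eps\!\int K(p_{y,s},w)\;w\cdot\nabla p(y+sw)\dd w\dd s .
\]
Integrate over $y$. The triple integral converges absolutely, by \eqref{eq:K}
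and because $\nabla p\in L^1$. For fixed $s$ and $w$, replace $y$ by $y-sw$. As
$p_{y-sw,s}=p_{y,s}(\cdot-w)$, the integrand becomes
$K(p_{y,s}(\cdot-w),w)\,w\cdot\nabla p(y)$. Its integral in $w$ is
$V(p_{y,s})\cdot\nabla p(y)$, which proves \eqref{eq:dilation}.

For general $p$, apply this to $p^\delta:=\eta_\delta*p\in\B$, where
$\eta_\delta\ge0$ is a mollifier supported in $|v|\le\delta$, and let
$\delta\to0$. The left side of \eqref{eq:dilation} converges by \eqref{eq:lip},
because $\int\norm{h_{y,s}}_*\dd y\lesssim\norm h_{L^1}$ for all $s\ge0$. The
right side for $p^\delta$ is
\[
\int_0^\eps\!\int\Bigl(\int V(p^\delta_{y+v,s})\,\eta_\delta(v)\dd v\Bigr)
\cdot Dp(\mathrm dy)\dd s .
\]
For fixed $s>0$ we have
$\norm{p^\delta_{y+v,s}-p_{y,s}}_*\le s^{-m}\norm{p^\delta(\cdot+v)-p}_{L^1}$,
which tends to $0$ uniformly for $|v|\le\delta$. By \eqref{eq:lip} the bracket
converges boundedly to $V(p_{y,s})$, and dominated convergence finishes the
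proof.
\end{proof}

\subsection{Step 3: Trace asymptotics}\label{sub:asymptotics}

We need the value of $V$ on two kinds of symbol. Let $\mu:=\int wW(w)\dd w$, so
that $\mu\cdot n=\int\lambda Q_n'(\lambda)\dd\lambda$.

\begin{lem}\label{lem:flat}
For every constant $c\in\B$ and unit vector $n$,
\[
V(c)=-f'(c)\mu,\qquad
c\,n\cdot V(c\chi_{H_n})
=-\int_\R\lambda\,\partial_\lambda f\bigl(cQ_n(\lambda)\bigr)\dd\lambda .
\]
\end{lem}

\begin{proof}
The first formula follows from the value of $K(c,w)$, since $G$ is even with
integral $1$.

For the second, let $q_\lambda:=c\chi_{\{w:\,n\cdot w\ge\lambda\}}$ and
$\theta(\lambda):=\Phi(q_\lambda)$. We have
$\norm{q_\lambda-q_{\lambda'}}_*\lesssim|\lambda-\lambda'|$, so
Lemma~\ref{lem:local} gives
\[
\theta'(\lambda)=-c\int_{\{n\cdot w=\lambda\}}K(q_\lambda,w)\dd\sigma(w).
\]
For $w$ in this hyperplane, $q_\lambda=q_0(\cdot-w)$. Slicing the integral that
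defines $V(q_0)$ by these hyperplanes therefore gives
$c\,n\cdot V(q_0)=-\int\lambda\theta'(\lambda)\dd\lambda$.

Next, $W*q_\lambda(w)=cQ_n(n\cdot w-\lambda)$. Put $F:=f(cQ_n)$. By (W4), the
Weyl symbol of $f(T[q_\lambda])$ is exactly $F(n\cdot w-\lambda)$. Then (W3)
gives $\theta(\lambda)=(F*\gamma)(-\lambda)$, where
$\gamma(t):=\pi^{-1/2}\e^{-t^2}$. As $\gamma$ is even with integral $1$,
\[
\int\lambda\theta'(\lambda)\dd\lambda
=\int\lambda\,(F'*\gamma)(\lambda)\dd\lambda
=\int\lambda F'(\lambda)\dd\lambda .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p:=a\chi_\Omega$. By Lemma~\ref{lem:gauss} the measure $Dp$ is finite, and
the inner integral on the right of \eqref{eq:dilation} is
\[
J(s):=\int_\Omega V(p_{y,s})\cdot\nabla a(y)\dd y
+\int_{\partial\Omega}a(u)\,n(u)\cdot V(p_{u,s})\dd\sigma(u).
\]
In the first integral replace $p_{y,s}$ by the constant $p(y)=a(y)$. We have
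$\norm{p(\cdot+v)-p}_{L^1}\le|v|\,|Dp|(\R^m)$, as one sees by mollifying and
integrating along segments. So by \eqref{eq:lip} the error is at most a constant
times
\[
\norm{\nabla a}_\infty\iint\frac{|p(y+sw)-p(y)|}{\jb w^{m+2}}\dd y\dd w
\lesssim s .
\]
In the second integral replace $p_{u,s}$ by $a(u)\chi_{H_{n(u)}}$.
Lemma~\ref{lem:halfspace} and the boundedness of $a$ and $\nabla a$ give
$\norm{p_{u,s}-a(u)\chi_{H_{n(u)}}}_*\lesssim s$. Since
$a\in L^1(\partial\Omega)$, this error is $O(s)$ too. By Lemma~\ref{lem:flat},
\[
J(s)=-\mu\cdot\int_\Omega\nabla(f\circ a)\dd y
-\int_{\partial\Omega}\int_\R\lambda\,\partial_\lambda f\bigl(aQ_n(\lambda)\bigr)
\dd\lambda\dd\sigma+O(s).
\]
Lemma~\ref{lem:gauss}, applied to $f\circ a$, turns the first term into
$\int_{\partial\Omega}f(a)\,\mu\cdot n\dd\sigma$. Hence
\[
J(s)=-\int_{\partial\Omega}\int_\R\lambda\,\partial_\lambda
\Bigl(f\bigl(aQ_n(\lambda)\bigr)-Q_n(\lambda)f(a)\Bigr)\dd\lambda\dd\sigma+O(s)
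=(2\pi)^dA_1+O(s),
\]
where the last step is an integration by parts in $\lambda$.
Lemma~\ref{lem:dilation} now gives
$\int\Phi(p_{y,\eps})\dd y=(2\pi)^d(A_0+\eps A_1)+O(\eps^2)$. Take $\eps=1/r$
and use \eqref{eq:trace}.
\end{proof}

\begin{rem}
The same proof applies to any set $\Omega$ of finite perimeter, with
$\partial\Omega$ replaced by the reduced boundary $\partial^*\Omega$ and the
remainder by $o(r^{2d-1})$. By De Giorgi's theorem \citep[Theorem 3.59]{AFP},
$D\chi_\Omega=n\,\sigma|_{\partial^*\Omega}$, and
$\chi_\Omega(u+s\,\cdot)\to\chi_{H_{n(u)}}$ in $L^1_{\mathrm{loc}}$ for each
$u\in\partial^*\Omega$. The first fact gives the conclusions of
Lemma~\ref{lem:gauss} for $b=a$ and $b=f\circ a$, which are bounded. The second
replaces Lemma~\ref{lem:halfspace}, and dominated convergence gives
$J(s)\to(2\pi)^dA_1$. \citet{CG} report that the eigenvalue asymptotics are
already known beyond $C^2$ boundaries, and we claim no priority for this
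extension.
\end{rem}

\section{Appendix: Tubular neighbourhood properties}\label{sec:appendix}

Here $\Omega$ is as in Condition~\ref{con:symbol}. Both lemmas are standard in
substance, and we include their proofs.

\begin{lem}\label{lem:halfspace}
For all $u\in\partial\Omega$ and $s>0$ we have
$\norm{\chi_\Omega(u+s\,\cdot)-\chi_{H_{n(u)}}}_*\lesssim s$.
\end{lem}

\begin{proof}
Put $\tau:=t/2$, $n:=n(u)$ and $z:=u\pm\tau n$. If $u'$ is a point of
$\partial\Omega$ nearest to $z$, then $z-u'$ is normal at $u'$ and has length at
most $\tau$. So $z$ lies on the normal segments at both $u$ and $u'$, which
forces $u'=u$. The open balls of radius $\tau$ about $u\pm\tau n$ therefore miss
$\partial\Omega$. One lies inside $\Omega$ and the other outside.

The point $u+sw$ belongs to one of these balls when
$2\tau|n\cdot w|>s|w|^2$, and then $\chi_\Omega(u+sw)=\chi_{H_n}(w)$. The
remaining points $w$ occupy a fraction $O(s\rho)$ of the sphere $|w|=\rho$. The
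norm in question is thus at most a constant times
$s\int|w|\jb w^{-m-2}\dd w$.
\end{proof}

\begin{lem}\label{lem:gauss}
Let $b\in C^1(\R^m)$ with $b,\nabla b\in L^1$. Then
$b\in L^1(\partial\Omega)$, and
\[
D(b\chi_\Omega)=\chi_\Omega\nabla b\dd y+b\,n\,\sigma|_{\partial\Omega},\qquad
\int_\Omega\nabla b\dd y=-\int_{\partial\Omega}b\,n\dd\sigma .
\]
\end{lem}

\begin{proof}
The vector field $X(y):=\int\chi_\Omega(y+sw)\,w\,G(w)\dd w$ is the convolution
of $\chi_\Omega$ with a Schwartz function, so it is bounded together with its
derivatives. By Lemma~\ref{lem:halfspace},
$n\cdot X=(2\sqrt\pi)^{-1}+O(s)$ on $\partial\Omega$. Fix $s$ so small that
$n\cdot X\ge\frac14$ there. Let $\beta_j:=\beta(\cdot/j)$, where
$\beta\in C_c^\infty$ is non-negative and equal to $1$ near the origin. The
divergence theorem for the compactly supported Lipschitz field $\beta_j|b|X$
gives, uniformly in $j\ge1$,
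\[
\frac14\int_{\partial\Omega}\beta_j|b|\dd\sigma
\le-\int_\Omega\operatorname{div}(\beta_j|b|X)\dd y
\lesssim\norm b_{L^1}+\norm{\nabla b}_{L^1}.
\]
By Fatou's lemma $b\in L^1(\partial\Omega)$. The formula for $D(b\chi_\Omega)$
is the divergence theorem applied to $b$ times a test function. Testing it
against $\beta_j$ and letting $j\to\infty$ gives the last identity.
\end{proof}

\begin{thebibliography}{99}
\bibitem[Akhiezer(1964)]{Akh} Akhiezer, N.~I. (1964). A continual analogue of
some theorems on Toeplitz matrices. \emph{Ukrain. Mat. Zh.} 16, 445--462.
\bibitem[Ambrosio et~al.(2000)]{AFP} Ambrosio, L., Fusco, N. and Pallara, D.
(2000). \emph{Functions of Bounded Variation and Free Discontinuity Problems}.
Oxford University Press.
\bibitem[Apredoaei(2026)]{Apr} Apredoaei, R. (2026). Asymptotics for Toeplitz
operators with symbol an indicator function. arXiv:2606.24503.
\bibitem[Beals(1977)]{Bea} Beals, R. (1977). Characterization of
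pseudodifferential operators and applications. \emph{Duke Math. J.} 44, 45--57.
\bibitem[Berezin(1971)]{Ber} Berezin, F.~A. (1971). Wick and anti-Wick operator
symbols. \emph{Math. USSR Sb.} 15, 577--606.
\bibitem[Camper and Guan(2026)]{CG} Camper, T. and Guan, S. (2026). On uniform
plunge profiles for time-frequency localization operators. arXiv:2612.09514.
\bibitem[Charles and Estienne(2020)]{CE} Charles, L. and Estienne, B. (2020).
Entanglement entropy and Berezin--Toeplitz operators. \emph{Comm. Math. Phys.}
376, 521--554.
\bibitem[Cordes(1979)]{Cor} Cordes, H.~O. (1979). On pseudodifferential
operators and smoothness of special Lie-group representations.
\emph{Manuscripta Math.} 28, 51--69.
\bibitem[Daubechies(1988)]{Dau} Daubechies, I. (1988). Time-frequency
localization operators: a geometric phase space approach. \emph{IEEE Trans.
Inform. Theory} 34, 605--612.
\bibitem[De~Mari et~al.(2002)]{DFN} De~Mari, F., Feichtinger, H.~G. and
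Nowak, K. (2002). Uniform eigenvalue estimates for time-frequency localization
operators. \emph{J. London Math. Soc.} 65, 720--732.
\bibitem[Dimassi and Sj\"ostrand(1999)]{DS} Dimassi, M. and Sj\"ostrand, J.
(1999). \emph{Spectral Asymptotics in the Semi-Classical Limit}. Cambridge
University Press.
\bibitem[Feichtinger and Nowak(2001)]{FN} Feichtinger, H.~G. and Nowak, K.
(2001). A Szeg\H{o}-type theorem for Gabor--Toeplitz localization operators.
\emph{Michigan Math. J.} 49, 13--21.
\bibitem[Folland(1989)]{Fol} Folland, G.~B. (1989). \emph{Harmonic Analysis in
Phase Space}. Princeton University Press.
\bibitem[Kac(1954)]{Kac} Kac, M. (1954). Toeplitz matrices, translation kernels
and a related problem in probability theory. \emph{Duke Math. J.} 21, 501--509.
\bibitem[Leschke et~al.(2021)]{LSS} Leschke, H., Sobolev, A.~V. and Spitzer, W.
(2021). Asymptotic growth of the local ground-state entropy of the ideal Fermi
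gas in a constant magnetic field. \emph{Comm. Math. Phys.} 381, 673--705.
\bibitem[Oldfield(2015)]{O} Oldfield, J.~P. (2015). Two-term Szeg\H{o} theorem
for generalised anti-Wick operators. \emph{J. Spectr. Theory} 5, 751--781.
arXiv:1404.2256.
\bibitem[Roccaforte(1984)]{Roc} Roccaforte, R. (1984). Asymptotic expansions of
traces for certain convolution operators. \emph{Trans. Amer. Math. Soc.} 285,
581--602.
\bibitem[Werner(1984)]{Wer} Werner, R. (1984). Quantum harmonic analysis on
phase space. \emph{J. Math. Phys.} 25, 1404--1411.
\bibitem[Widom(1960)]{Wid} Widom, H. (1960). A theorem on translation kernels in
$n$ dimensions. \emph{Trans. Amer. Math. Soc.} 94, 170--180.
\end{thebibliography}

\end{document}
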